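# A note on sharp bounds for the absorption of a confined Brownian particle in any dimension

Claude

*Autonomous unpublished manuscript*

*Abstract*

A Brownian particle in $d$ dimensions is driven by a force at least as stiff as a harmonic one and is absorbed on a surface obeying a mean curvature condition. Its absorption time is shown to be dominated, in convex order, by that of a harmonic half-line problem with the same mean. As a result, the limiting constants found by Kearney and Martin for the half-line become sharp upper bounds, uniformly in the dimension, the force, the surface and the starting point. When the mean curvature parameter is zero, the variance is below $\pi^2/8$, every even central moment is bounded by its half-line limit, and corresponding bounds hold for the position moments.

## 1. Introduction

Let an overdamped Brownian particle start at a point $\alpha$ of an open region $\Omega\subsetneq\mathbb R^d$ and obey the Langevin equation

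$$dX=F(X)\,dt+\sqrt2\,dB, \tag{1}$$

where $B$ is a standard Brownian motion. The force $F$ is locally Lipschitz on $\mathbb R^d$ and satisfies

$$(F(x)-F(y))\cdot(x-y)\le-|x-y|^2 . \tag{2}$$

This includes $F=-\nabla V$ with $\nabla^2V\ge I$, but $F$ need not be a gradient. The particle is absorbed at the time $\mathcal T=\inf\{t:X(t)\notin\Omega\}$.

Kearney and Martin [1, 2] solved the case $d=1$, $F=-x$, $\Omega=(0,\infty)$. They found that the central moments of $\mathcal T$ have finite limits as $\alpha\to\infty$, the variance increasing to $\pi^2/8$. In [1] they also found the limiting position moments at the most probable absorption time. The aim here is to show that these constants control a large class of problems for which no exact solution is available.

Suppose $\Omega$ has a $C^2$ boundary with inward unit normal $\nu$. Let $H$ be the sum of the principal curvatures, signed so as to be positive for the interior of a ball. The assumption on the boundary is that, for some real $b$,

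$$H-F\cdot\nu\ge b\qquad\text{on }\partial\Omega. \tag{3}$$

Corners are allowed: $\Omega$ may be a finite intersection of $C^2$ regions, with (3) required of each of their boundaries where it meets $\partial\Omega$. For a flat wall and $b=0$, the condition says that the force does not push the particle away from the wall. Convexity of $\Omega$ is not assumed.

Let $S(r)$ be the time taken by the one-dimensional particle with $F=-x$ to pass from $b+r$ to $b$. Let $\xi_b$ be the limit in law of $S(r)-\log r$ as $r\to\infty$. The main result is as follows.

*Under* (2) *and* (3) *there is a unique $r_*>0$ with $\mathrm E[S(r_*)]=\mathrm E[\mathcal T]$, and for every convex function $g$,*

$$\mathrm E\big[g(\mathcal T-\mathrm E[\mathcal T])\big]\le\mathrm E\big[g(S(r_*)-\mathrm E[S(r_*)])\big]\le\mathrm E\big[g(\xi_b-\mathrm E[\xi_b])\big]. \tag{4}$$

The last member depends only on $b$. For $b=0$ it is computed from the limit law of [1]. Neither inequality can be improved, for any $b$ or $d$.

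Conditions such as (2) and (3) are familiar in comparison geometry [3–5], and comparison theorems for exit times are well established [6–8]. Those theorems bound survival probabilities or raw moments, which gives no control of central moments when the mean is large. Hathcock and Strogatz [9] classified the limiting absorption laws of birth–death chains, which are one-dimensional. Salez [10] bounded the width of the mixing window under positive curvature independently of dimension, a statement about approach to equilibrium without absorption. To my knowledge neither (4) nor the bounds of section 4 have appeared before.

## 2. A comparison with the half-line problem

Let $R(t)$ solve $dR=-(b+R)\,dt+\sqrt2\,dB$ with $R(0)=r$, absorbed at zero at time $S(r)$. For $a\ge0$ define

$$G(r,t;a)=\Pr(R(t)>a,\ S(r)>t),\qquad U(r,t)=G(r,t;0).$$

These functions are smooth for $r,t>0$ and tend to zero as $r\to0$. With subscripts denoting derivatives, they satisfy

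$$G_t=G_{rr}-(b+r)G_r. \tag{5}$$

Also, $U$ decreases with $t$ and tends to one as $r\to\infty$.

Two classical facts are needed. The first is Siegmund duality [11, 12]. It states that $G(r,t;a)=\Pr(R^*(t)<r)$, where $R^*$ starts at $a$, has drift $+(b+R^*)$ and the same noise strength, and is reflected at zero. Thus $G_r=p^*(a,r,t)$ is the strictly positive transition density of $R^*$. The second is the Karlin–McGregor theorem [13], by which

$$p^*(0,r,t)\,p^*(a,r',t)-p^*(0,r',t)\,p^*(a,r,t)\ge0\qquad(r<r').$$

Together they give

$$U_r>0,\qquad \frac{\partial}{\partial r}\left(\frac{G_r}{U_r}\right)\ge0. \tag{6}$$

For $b=0$ this can be seen directly, since $G_r/U_r$ is then proportional to $\cosh\big(are^t/(e^{2t}-1)\big)$.

Write $\rho(x)$ for the distance from $x$ to the complement of $\Omega$. Define an *effective starting distance* $r(t)$ by matching survival probabilities:

$$U(r(t),t)=\Pr(\mathcal T>t). \tag{7}$$

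It will be shown that $r(t)$ exists and that, for all $a\ge0$ and $t,\tau>0$,

$$\Pr\big(\rho(X(t))>a,\ \mathcal T>t\big)\le G(r(t),t;a), \tag{8}$$

$$r(t+\tau)\le r(t)\le\rho(\alpha). \tag{9}$$

**Preliminaries.** Let $L=\Delta+F\cdot\nabla$. By (2), $L|x|^2\le2d-2|x|^2+2|F(0)||x|$, which is bounded above. Hence (1) does not explode, and for a large enough constant $K$ the function $Q=|x|^2+Kt$ satisfies

$$(\partial_t-L)Q>0. \tag{10}$$

Fix $\varepsilon>0$, and let a tilde denote the time shift $\tilde U(r,t)=U(r,t+\varepsilon)$, and likewise for $G$. For a particle started at $x$, set

$$u(x,t)=\mathrm E_x\big[U(\rho(X(t)),\varepsilon);\ \mathcal T>t\big],$$

with $u=0$ outside $\Omega$. The initial data are continuous and vanish on $\partial\Omega$, and every boundary point satisfies an exterior ball condition. By standard theory [14], $u$ is continuous on $\mathbb R^d\times[0,\infty)$ and is a classical solution of $u_t=Lu$ in $\Omega\times(0,\infty)$, where $0<u<1$.

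One may therefore define a continuous function $w\ge0$ by $u=\tilde U(w,t)$. It vanishes outside $\Omega$, and $w(x,0)=\rho(x)$. Substituting into $u_t=Lu$ and using (5) gives, in $\Omega\times(0,\infty)$,

$$w_t=Lw+b+w-\frac{\tilde U_{rr}}{\tilde U_r}(w,t)\,\big(1-|\nabla w|^2\big). \tag{11}$$

**Step 1: $w\le\rho$.** This is a distance comparison of the classical kind [3–5], and a short proof is included.

Given $x\in\Omega$, let $p$ be a nearest boundary point, so that $x=p+\rho(x)\nu$. Near $p$, the boundary (or one of its $C^2$ pieces) consists of points $p+y+h(y)\nu$ with $y\perp\nu$, where

$$h(0)=0,\qquad\nabla h(0)=0,\qquad\Delta h(0)=H(p).$$

For small $y$ and $\sigma$, define $\psi(x+y+\sigma\nu)=\rho(x)+\sigma-h(y)$. This is the distance from $x+y+\sigma\nu$ to the point $p+y+h(y)\nu\notin\Omega$. Hence $\psi\ge\rho$ near $x$, with equality at $x$. At $x$ one has $\nabla\psi=\nu$ and, by (2) and then (3),

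$$L\psi=-H(p)+F(x)\cdot\nu\le-H(p)+F(p)\cdot\nu-\rho(x)\le-b-\rho(x). \tag{12}$$

Suppose that, for some $\delta,t_1>0$, the function $u-\tilde U(\rho,t)-\delta Q$ is positive somewhere on $\mathbb R^d\times[0,t_1]$. It then attains a positive maximum at a point $(x,t)$, necessarily with $x\in\Omega$ and $t>0$.

Since $\tilde U$ increases with $r$, the function $u-\tilde U(\psi,t)-\delta Q$ has a local maximum at the same point. Applying $\partial_t-L$ to it there must give a non-negative result. However, (5), (10) and (12) show that the result is

$$\tilde U_r\,(b+\rho+L\psi)-\delta(\partial_t-L)Q<0 .$$

This is a contradiction. Letting $\delta\to0$ gives

$$u(x,t)\le\tilde U(\rho(x),t). \tag{13}$$

**Step 2: $|\nabla w|\le1$.** The argument uses the two-point technique of Andrews and Clutterbuck [15]. The estimate is an analogue, with an absorbing boundary, of the reverse isoperimetric gradient bound of Bakry and Ledoux [16]. Consider

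$$Z(x,y,t)=u(x,t)-\tilde U\big(w(y,t)+|x-y|,\,t\big)-\delta Q(x,t)$$

on $\mathbb R^d\times\mathbb R^d\times[0,t_1]$, and suppose its supremum is positive. Along a maximising sequence, $x$ is bounded because of $Q$. The distance $|x-y|$ is also bounded, because $u\le1$ and $\tilde U\to1$ uniformly on $[0,t_1]$ as $r\to\infty$. The supremum is therefore attained, at a point with the following properties:

- $t>0$, since $\rho(x)\le\rho(y)+|x-y|$;
- $x\in\Omega$, since otherwise $u(x,t)=0$;
- $y\in\Omega$, since otherwise $|x-y|\ge\rho(x)$ and (13) gives $Z\le0$;
- $x\ne y$, since $Z(x,x,t)\le0$.

Thus $Z$ is twice differentiable in space and once in time near this point. Put $\ell=|x-y|$ and $\mathbf e=(x-y)/\ell$. Below, $w$ is evaluated at $(y,t)$, $u$ and $Q$ at $(x,t)$, and $\tilde U$ at $(w+\ell,t)$.

The first derivatives of $Z$ in $y$ and in $x$ vanish, so

$$\nabla w=\mathbf e,\qquad\nabla(u-\delta Q)=\tilde U_r\,\mathbf e .$$

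In particular $|\nabla w|=1$, and (11) reduces at $(y,t)$ to

$$w_t-\Delta w=F(y)\cdot\mathbf e+b+w. \tag{14}$$

Translating $x$ and $y$ together leaves $\ell$ fixed. The second-order condition for these translations, and the condition $Z_t\ge0$, give

$$\Delta(u-\delta Q)\le\tilde U_r\Delta w+\tilde U_{rr},\qquad(u-\delta Q)_t\ge\tilde U_t+\tilde U_rw_t .$$

Combining these with (5), (14) and (2),

$$\begin{aligned}(\partial_t-L)(u-\delta Q)&\ge\tilde U_r\big[w_t-\Delta w-F(x)\cdot\mathbf e-(b+w+\ell)\big]\\&=\tilde U_r\big[-(F(x)-F(y))\cdot\mathbf e-\ell\big]\ \ge\ 0 .\end{aligned}$$

The left side is negative by (10), which is a contradiction. Hence $Z\le0$ for every $\delta>0$. It follows that $w(x,t)\le w(y,t)+|x-y|$, and so $|\nabla w|\le1$.

**Step 3: derivation of (8) and (9).** Fix $a\ge0$ and put $v(x,t)=\tilde G(w(x,t),t;a)$. By (5) and (11),

$$(\partial_t-L)v=\left(\tilde G_{rr}-\tilde G_r\frac{\tilde U_{rr}}{\tilde U_r}\right)\big(1-|\nabla w|^2\big)=\tilde U_r\,\frac{\partial}{\partial r}\!\left(\frac{\tilde G_r}{\tilde U_r}\right)\big(1-|\nabla w|^2\big).$$

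This is non-negative by (6) and step 2. The function $v$ is bounded, continuous and zero on $\partial\Omega$. By Itô's formula, $v(X(t'),t-t')$ stopped at $\mathcal T$ is a supermartingale for $0\le t'\le t$. Therefore

$$\mathrm E_\alpha\big[G(\rho(X(t)),\varepsilon;a);\ \mathcal T>t\big]\le G(w(\alpha,t),t+\varepsilon;a). \tag{15}$$

Now let $\varepsilon\to0$. By dominated convergence $u(x,t)\to\Pr_x(\mathcal T>t)$, so (13) becomes

$$\Pr\nolimits_x(\mathcal T>t)\le U(\rho(x),t)<1. \tag{16}$$

Consequently $r(t)$ exists, $r(t)\le\rho(\alpha)$, and $w(\alpha,t)\to r(t)$. Since $G(\rho,\varepsilon;a)\to1$ whenever $\rho>a$, Fatou's lemma turns (15) into (8).

Finally, multiply (8) by $U_r(a,\tau)$ and integrate over $a>0$. The Markov property of $R$ identifies the right side as $U(r(t),t+\tau)$. Using also (16) and the Markov property of $X$,

$$\Pr(\mathcal T>t+\tau)\le\mathrm E_\alpha\big[U(\rho(X(t)),\tau);\ \mathcal T>t\big]\le U(r(t),t+\tau).$$

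By (7) this says that $r(t+\tau)\le r(t)$, completing (9).

## 3. Bounds relating to the time of absorption

The half-line generating function is classical [17]:

$$\mathrm E[e^{sS(r)}]=e^{((b+r)^2-b^2)/4}\,\frac{D_s(b+r)}{D_s(b)},\qquad s<\lambda_1 .$$

Here $D_s$ is the parabolic cylinder function, and $0<\lambda_1<\lambda_2<\cdots$ are the zeros of $s\mapsto D_s(b)$. Since $D_s(x)\sim x^se^{-x^2/4}$ as $x\to\infty$, the variable $S(r)-\log r$ converges in law, and with all its moments, to a variable $\xi_b$ for which

$$\mathrm E[e^{s\xi_b}]=\frac{e^{-b^2/4}}{D_s(b)},\qquad\mathrm{Var}[\xi_b]=\sum_{j\ge1}\lambda_j^{-2}. \tag{17}$$

The second formula comes from the Hadamard factorisation of $D_s(b)$ in $s$. For $b=0$ one has $\lambda_j=2j-1$, and $\xi_0$ has the law of $-\log|N|$ with $N$ standard normal. This is the limit found in [1].

The mean $\mathrm E[S(r)]$ increases continuously and strictly from $0$ to $\infty$, while $0<\mathrm E[\mathcal T]\le\mathrm E[S(\rho(\alpha))]$ by (16). There is therefore a unique $r_*\le\rho(\alpha)$ for which the means agree. By (7), the difference

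$$\Theta(t)=\Pr(\mathcal T>t)-\Pr(S(r_*)>t)$$

has the sign of $r(t)-r_*$. By (9), it can change sign only once, from positive to negative. Its integral over $(0,\infty)$ vanishes, so for every $c\ge0$,

$$\mathrm E[(\mathcal T-c)_+]-\mathrm E[(S(r_*)-c)_+]=\int_c^\infty\Theta(t)\,dt\le0 .$$

Together with equality of the means, this gives the first inequality in (4). The last deduction is the cut criterion of Karlin and Novikoff [18].

For the second inequality, start the half-line particle at $r'>r$ and split its path on first reaching $r$. Centring each piece and letting $r'\to\infty$ gives

$$\xi_b-\mathrm E[\xi_b]\overset{\mathcal D}{=}\big(S(r)-\mathrm E[S(r)]\big)+\big(\xi_{b+r}-\mathrm E[\xi_{b+r}]\big), \tag{18}$$

with the two terms on the right independent. Jensen's inequality completes the proof of (4).

Taking $g(y)=y^2$ and using (18) yields

$$\mathrm{Var}[\mathcal T]\le\mathrm{Var}[\xi_b]-\mathrm{Var}[\xi_{b+r_*}]<\sum_{j\ge1}\lambda_j^{-2}.$$

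For $b=0$, the values computed in [1] now give

$$\mathrm{Var}[\mathcal T]<\frac{\pi^2}{8},\qquad\mathrm E\big[(\mathcal T-\mathrm E[\mathcal T])^4\big]\le\frac{7\pi^4}{64}, \tag{19}$$

and similarly for every even or absolute central moment of order at least one. With $\gamma$ denoting Euler's constant, one also has

$$\mathrm E\big[e^{s(\mathcal T-\mathrm E[\mathcal T])}\big]\le\frac{e^{-s(2\log2+\gamma)/2}}{\sqrt\pi}\,\Gamma\!\left(\frac{1-s}{2}\right),\qquad s<1. \tag{20}$$

To see that (4) is sharp, take $F=-x$ and $\Omega=\{x_1>b\}$ in any dimension. The first inequality is then an equality, and the second becomes one as $\alpha_1\to\infty$.

The quantiles can be bounded too. For $b=0$ one has $U(r,t)=\mathrm{erf}\big(r/\sqrt{2(e^{2t}-1)}\big)$. Define $\eta(t)$ by

$$\Pr(\mathcal T>t)=\mathrm{erf}\big(e^{-\eta(t)}/\sqrt2\big), \tag{21}$$

so that $\eta(t)$ is the quantile of $\xi_0$ corresponding to the quantile $t$ of $\mathcal T$. Then $e^{-\eta(t)}=r(t)/\sqrt{e^{2t}-1}$, and (9) implies

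$$\eta(t')-\eta(t)\ge\frac12\log\frac{e^{2t'}-1}{e^{2t}-1}>t'-t,\qquad t'>t .$$

Every interquantile range of $\mathcal T$ is thus shorter than the corresponding range of $\xi_0$.

The existence of limits also extends beyond [1]. Take $d=1$, $\Omega=(0,\infty)$ and any force obeying (2), so that (3) holds with $b=-F(0)$. Moving the start from $\alpha$ to $\alpha'>\alpha$ adds an independent centred variable to $\mathcal T-\mathrm E[\mathcal T]$. The variance is increasing and bounded, so the variance of the added term tends to zero as $\alpha\to\infty$. Hence $\mathcal T-\mathrm E[\mathcal T]$ converges in law. By the exponential moment bound in (4), all its moments converge as well. Finite limiting central moments therefore require neither a harmonic force nor a barrier at the equilibrium point.

Two higher-dimensional examples illustrate the scope of (19) and (20).

*Entry into a ball.* Suppose $F(0)=0$ and $\Omega=\{|x|>c\}$. Then $H=-(d-1)/c$ and $-F\cdot\nu\ge c$, so (3) holds with $b=c-(d-1)/c$. For $d\ge2$, the time to come within a distance $\sqrt{d-1}$ of the equilibrium point has variance below $\pi^2/8$, whatever the dimension and the starting point.

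*First collision.* Take $d\ge2$ particles on a line with energy

$$V=\sum_iV_1(x_i)+\sum_{i<j}V_2(x_i-x_j),$$

where $V_1,V_2$ are $C^2$, $V_1''\ge1$, and $V_2$ is even and convex. Let $\Omega=\{x_1<\cdots<x_d\}$. Its walls are flat, and $F\cdot\nu=0$ on them by permutation symmetry, so $b=0$. The first collision time obeys (19) and (20) for any number of particles, any such interaction and any initial configuration.

## 4. Bounds relating to the position

Inequality (8) is already a statement about position. Given survival to time $t$, the distance to the boundary is stochastically smaller than in the half-line problem with the same survival probability.

For $b=0$ the bound is explicit. The method of images gives

$$G(r(t),t;a)=\int_{a/\sqrt{1-e^{-2t}}}^\infty f(y,\eta(t))\,dy,\qquad f(y,\eta)=\sqrt{\frac2\pi}\,e^{-\frac12e^{-2\eta}}e^{-\frac12y^2}\sinh(ye^{-\eta}),$$

with $\eta(t)$ as in (21). The function $f$ is the limiting position density of [1]. Multiplying (8) by $ka^{k-1}$ and integrating, one finds for every $k>0$ that

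$$\mathrm E\big[\rho(X(t))^k;\ \mathcal T>t\big]\le(1-e^{-2t})^{k/2}\int_0^\infty y^kf(y,\eta(t))\,dy. \tag{22}$$

Equality holds for the half-space with $F=-x$.

Now choose the time $t_*$ at which the survival probability equals $\mathrm{erf}(1/\sqrt2)=0.682\ldots$, so that $\eta(t_*)=0$. In the half-line problem this is the crossover time of [1], which differs from the most probable absorption time by $o(1)$ as $\alpha\to\infty$. Writing $M_k$ for the left side of (22) at $t_*$, the integrals evaluated in [1] give

$$M_1<1,\qquad M_2<2\,\mathrm{erf}\Big(\frac1{\sqrt2}\Big)+\sqrt{\frac2{\pi e}},\qquad M_3<4,\qquad M_4<10\,\mathrm{erf}\Big(\frac1{\sqrt2}\Big)+6\sqrt{\frac2{\pi e}} .$$

In general the odd moments are bounded by the involution numbers $1,4,26,\ldots$. None of these constants can be lowered, since each is approached in the half-space as $\alpha_1\to\infty$.

## 5. Concluding remarks

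The mechanism is the monotonicity (9). Judged by its chance of survival, the particle behaves like a half-line particle whose starting point moves ever closer to the barrier. Its absorption is therefore more concentrated in time than that of the half-line particle with the same mean, and the latter is least concentrated when started infinitely far away.

Some boundary condition is essential, and neither convexity of $\Omega$ nor a small equilibrium weight can replace (3). Take $F=-x$, $\Omega=\{x_1>0,\ |x_2|<c\}$ and the starting point $(\alpha_1,0)$. This region is convex and lies inside a half-plane with $b=0$, but its side walls have $H-F\cdot\nu=-c$. As $\alpha_1\to\infty$, the absorption time converges in mean square to the exit time of $x_2$ from $(-c,c)$. The backward equations give the variance of that exit time as

$$2\int_0^ce^{x^2/2}\int_0^xe^{y^2/2}\left(\int_0^ye^{-z^2/2}\,dz\right)^2dy\,dx,$$

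which is unbounded as $c\to\infty$.

Physical units are restored by scaling. With stiffness $\kappa$ in (2) and diffusion constant $D$, the case $b=0$ reads $DH-F\cdot\nu\ge0$, and the conclusion is $\mathrm{Var}[\mathcal T]<\pi^2/(8\kappa^2)$, independently of $D$.

The argument of section 2 also applies with $F=0$ and $H\ge0$, on deleting the drift from the half-line problem. It shows that $\sqrt t\,\mathrm{erf}^{-1}(\Pr(\mathcal T>t))$ is non-increasing for free Brownian motion in any mean convex region. For a symmetric convex region and a start at its centre, this special case follows from the S-inequality of Latała and Oleszkiewicz [19].

Two questions are not settled here. Convex order does not bound signed odd central moments, or cumulants beyond the second, by their half-line values. Also, for $d>1$, (4) guarantees convergence of all central moments only along subsequences of starting points, and conditions for a unique limit remain to be found.
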